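\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An $n^{r-(5/3+o(1))/s}$ lower bound for the hypergraph\\ bipartite Tur\'an problem in odd uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{s,t}^{(r)}$ be the $r$-uniform hypergraph obtained from $K_{s,t}$ by replacing the vertices on the side of size $t$ with disjoint $(r-1)$-sets. Brada\v{c}, Gishboliner, Janzer and Sudakov proved that $\ex(n,K_{s,t}^{(r)})=\Theta(n^{r-1/(s-1)})$ for even $r\geq 4$ and large $t$. For odd $r$, the order of magnitude was conjectured to be $n^{r-2/s}$, by Mubayi and Verstra\"ete for $r=3$ and by Xu, Zhang and Ge in general. We show that the constant $2$ in this exponent is not even asymptotically correct. For every $0<\eps<1/3$, all large $s$, all $t\geq 100s/\eps$ and all odd $r\geq 3$, we have
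$$\ex(n,K_{s,t}^{(r)})\geq n^{r-\frac{5/3+\eps}{s}}$$
when $n$ is large. The construction combines random hashing with the geometry of balls and half-spaces in Gaussian space.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph $H$, we write $\ex(n,H)$ for the maximum size of an $H$-free $r$-uniform hypergraph with $n$ vertices. When $H$ is $r$-partite, this number is smaller than $n^r$ by a power of $n$, and the correct power is known in few cases. This paper is about the hypergraph $K_{s,t}^{(r)}$, which consists of an $s$-set $S$ and $t$ sets $R_1,\dots,R_t$ of size $r-1$, all pairwise disjoint, with the edges $\{v\}\cup R_i$ for $v\in S$ and $i\in[t]$. The case $s=t=2$ goes back to a question of Erd\H{o}s answered by F\"uredi \cite{Fur}.

The general problem was raised by Mubayi and Verstra\"ete \cite{MV}. They showed that $\ex(n,K_{s,t}^{(3)})$ is $O(n^{3-1/s})$, and that it is $\Omega(n^{3-2/s})$ if $t>(s-1)!$. They conjectured that $n^{3-2/s}$ is the right order whenever $2\leq s\leq t$. Further bounds were given by Ergemlidze, Jiang and Methuku \cite{EJM} and by Xu, Zhang and Ge \cite{XZG}, who proposed the order $n^{r-2/s}$ for general $r$.

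Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} proved the upper bound $O_s(t^{1/(s-1)}n^{r-1/(s-1)})$ for all $r\geq 3$, and matched it for even $r$ and $t>(s-1)!$. This refutes the conjecture of Xu, Zhang and Ge in even uniformity. They also showed that the exponent is strictly smaller for $r=3$ and $s\geq 3$. Ma and Yang \cite{MY} extended the last result to all odd $r$, proving that for $s\geq 3$,
\begin{equation}\label{eq:MY}
\ex(n,K_{s,t}^{(r)})=O_{r,s,t}\Big(n^{r-\frac1{s-1}-\frac{1}{6(s+2)^2}}\Big).
\end{equation}

Our main result is a counterpart, for odd $r$, of the lower bound in \cite{BGJS}.

\begin{theorem}\label{thm:main}
For every $0<\eps<1/3$ there is $s_0$ such that the following holds. If $r\geq 3$ is odd, $s\geq s_0$, $t\geq 100s/\eps$ and $n$ is sufficiently large, then
$$\ex(n,K_{s,t}^{(r)})\geq n^{r-\frac{5/3+\eps}{s}}.$$
\end{theorem}

So, in every odd uniformity, the conjectured term $2/s$ is too large by a factor of at least $6/5-o(1)$ as $s\to\infty$. Moreover, $t$ only has to be linear in $s$, whereas the constructions of \cite{MV,BGJS} require $t>(s-1)!$. We do not determine the best possible constant in place of $5/3$.

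We obtain Theorem \ref{thm:main} from a result about colourings of triples. Let $X,Y,Z$ be disjoint sets and suppose that some of the triples in $X\times Y\times Z$ are coloured. For a set $S$ contained in one of the three parts, let $L(S)$ be the following bipartite graph between the other two parts: a pair $e$ is an edge if the triples $e\cup\{v\}$, $v\in S$, are all coloured and have the same colour.

\begin{theorem}\label{thm:colouring}
Let $0<\eta\leq 1/60$, let $s$ be sufficiently large in terms of $\eta$, and let $n$ be sufficiently large in terms of both. Let $|X|=|Y|=|Z|=n$. Then there is an abelian group $\Gamma$ with
$$n^{\frac{5}{3s}}\leq|\Gamma|\leq 32\,n^{\frac{5/3+15\eta}{s}},$$
and a colouring $\chi$ of at least $n^3/5$ triples of $X\times Y\times Z$ by elements of $\Gamma$, such that for every $s$-set $S$ inside one part, all matchings in $L(S)$ have fewer than $5s/\eta$ edges.
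\end{theorem}

With so few colours, $L(S)$ has on average about $n^{1/3}$ edges when $\eta$ is small. These edges must therefore be concentrated on a bounded number of vertices, called the roots of $S$ in \cite{MY}. In our colouring, sets in $X$ have their roots in $Y$ and sets in $Y$ have their roots in $X$. A set in $Z$ may have roots in either part, and most of the work goes into these sets.

Section \ref{sec:reduction} deduces Theorem \ref{thm:main} from Theorem \ref{thm:colouring}. Section \ref{sec:geometry} contains two geometric lemmas, which are used in Section \ref{sec:colouring} to prove Theorem \ref{thm:colouring}. Section \ref{sec:remarks} discusses what remains open. Logarithms are natural.

\section{From colourings to hypergraphs}\label{sec:reduction}

To raise the uniformity we attach coloured complete bipartite graphs and prescribe the sum of the colours. This device is taken from \cite[Lemma 3.1]{BGJS}.

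\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta=\eps/20$ and $N=\lfloor n/r\rfloor$, so that $t\geq 5s/\eta$. Take $\Gamma$ and $\chi$ from Theorem \ref{thm:colouring}, with parts of size $N$. For $1\leq i\leq (r-3)/2$, take new parts $W_i,W_i'$ of size $N$ and a uniformly random map $\psi_i:W_i\times W_i'\to\Gamma$.

We may assume $s\geq 10$, so $|\Gamma|^{s-1}\geq N^{3/2}$. Given an $s$-set in one of $W_i,W_i'$, the probability that there are $t$ vertices in the other part, each joined to it in a single colour, is at most $N^t|\Gamma|^{-(s-1)t}\leq N^{-t/2}\leq N^{-2s}$. Hence we can fix the maps $\psi_i$ so that this never happens.

For $\gamma\in\Gamma$, consider the $r$-partite hypergraph whose edges are the tuples $(x,y,z,w_1,w_1',\dots)$ such that $(x,y,z)$ is coloured and
$$\chi(x,y,z)+\sum_i\psi_i(w_i,w_i')=\gamma.$$
For some $\gamma$ it has at least $N^r/(5|\Gamma|)\geq n^{r-(5/3+\eps)/s}$ edges. Suppose that it contains $K_{s,t}^{(r)}$. The $s$-set $S$ of this copy lies in a single part. If that part is $X$, $Y$ or $Z$, then the $t$ disjoint $(r-1)$-sets give a matching of size $t$ in $L(S)$. If it is one of $W_i,W_i'$, then they give $t$ vertices in the other one, each joined to $S$ in a single colour. Neither is possible.
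\end{proof}

\section{Balls and half-spaces in Gaussian space}\label{sec:geometry}

From now on $0<\eta\leq 1/60$ is fixed, $s$ is large, and $o(1)$ denotes a quantity tending to $0$ as $s\to\infty$. Let $\Phi$ be the standard normal distribution function, and put
$$a=(\log s)^{1/5},\qquad a'=(1-\eta/2)a,\qquad b=\sqrt{2-\eta}\,a,\qquad d=\lceil a^4\rceil,\qquad \rho=2/d^2,$$
$$p=1-\Phi(a+\sqrt a)=e^{-(1+o(1))a^2/2}.$$
Let $\mu$ be the standard Gaussian measure on $\RR^d$. We use the Gaussian isoperimetric inequality \cite{Bor,ST}: if $A$ is a Borel set with $\mu(A)\geq\Phi(\alpha)$, then $\mu(\{c:\dist(c,A)\leq u\})\geq\Phi(\alpha+u)$ for all $u\geq 0$. Distances are Euclidean, and the distance to the empty set is infinite. In this section, probabilities and expectations refer to a random point $c$ with law $\mu$.

\begin{definition}
A unit vector $v$ \emph{sees} a point $\tau$ if $\ip v\tau\geq\sqrt a$. It \emph{accepts} a point $c$ if $\ip vc\geq a+\sqrt a$.
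\end{definition}

Thus $v$ accepts a Gaussian point with probability $p$. If $v$ accepts $c$, then it sees the whole ball of radius $a$ around $c$. Our first lemma provides a finite model of Gaussian space.

\begin{lemma}\label{lem:types}
There is a set $T\subset\RR^d$ of size $d^{4d}=s^{o(1)}$ with the following properties.
\begin{itemize}
\item[(i)] Every unit vector sees at most $\rho|T|$ points of $T$.
\item[(ii)] If $F\subset T$ and $|F|\geq|T|/2$, then
$$\PP(\dist(c,F)\geq a')\leq p^{1-\eta}\qquad\text{and}\qquad\PP(\dist(c,F)\geq b)\leq p^{2-2\eta}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Split $\RR$ into $d^4$ intervals of equal Gaussian measure. Choose an interior point in each, at distance at most $1$ from the endpoint in the two unbounded ones. Let $T$ be the $d$th Cartesian power of the chosen set, and let $\tau(c)\in T$ be obtained by rounding each coordinate of $c$ to the point chosen in its interval. Then $\tau(c)$ is uniform on $T$. The bounded intervals have total length $O(\sqrt{\log d})$, so the expected rounding error in one coordinate is $O(d^{-4}\sqrt{\log d})$. By Markov's inequality, $\PP(|c-\tau(c)|>1)\leq d^{-2}$.

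A unit vector therefore sees $\tau(c)$ with probability at most $1-\Phi(\sqrt a-1)+d^{-2}\leq\rho$, which proves (i). For (ii), note that $\PP(\dist(c,F)\leq 1)\geq 1/2-d^{-2}\geq\Phi(-1)$. By the isoperimetric inequality, for $R\geq 3$,
$$\PP(\dist(c,F)\geq R)\leq 1-\Phi(R-3)\leq e^{-(R-3)^2/2}.$$
The last expression is $p^{(1-\eta/2)^2+o(1)}$ for $R=a'$ and $p^{2-\eta+o(1)}$ for $R=b$.
\end{proof}

Fix such a set $T$. Fix also a set $V$ of $\lceil e^{a^3}\rceil$ unit vectors whose pairwise inner products are at most $\eta^2/32$. Random unit vectors have this property with high probability, since a given pair fails with probability $e^{-\Omega(\eta^4d)}$ and $d\geq a^4$.

\begin{definition}\label{def:H}
Let $F\subset T$ and $c\in\RR^d$. If $\dist(c,F)>a$, let $H_F(c)$ be the set of $v\in V$ which accept $c$ but fail to see some $\tau\in F$ with $|\tau-c|\leq b$. Otherwise, let $H_F(c)=\emptyset$.
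\end{definition}

The next lemma is the key to the construction. Although $V$ is very large, on average only boundedly many of its vectors lie in $H_F(c)$, whatever $F$ is. It is here that we need $b<\sqrt2\,a$.

\begin{lemma}\label{lem:hide}
Let $C=128\eta^{-3}$. For every $F\subset T$,
$$\EE|H_F(c)|\leq C\cdot\PP(\dist(c,F)\geq a').$$
\end{lemma}

\begin{proof}
We may assume that $F\neq\emptyset$. The function $\delta=\dist(\cdot,F)$ is $1$-Lipschitz, and so is differentiable almost everywhere. For $v\in V$, let $A_v$ be the set of points at which $\delta$ is differentiable, $\delta\geq a'$ and $\ip{\nabla\delta}{v}\geq\eta/4$. If a point lies in $A_{v_1},\dots,A_{v_j}$ for distinct $v_1,\dots,v_j$, then
$$(j\eta/4)^2\leq|v_1+\dots+v_j|^2\leq j+j^2\eta^2/32,$$
so $j\leq 32\eta^{-2}$. Hence
\begin{equation}\label{eq:overlap}
\sum_{v\in V}\mu(A_v)\leq 32\eta^{-2}\,\PP(\delta(c)\geq a').
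\end{equation}

Suppose that $v\in H_F(c)$, and let $\tau$ be as in Definition \ref{def:H}. Then $\ip v{c-\tau}>a$, so
$$|c-av-\tau|^2=|c-\tau|^2-2a\ip v{c-\tau}+a^2<b^2-a^2=(1-\eta)a^2\leq (a')^2.$$
Thus the function $u\mapsto\delta(c-uv)$ is larger than $a$ at $u=0$ and smaller than $a'$ at $u=a$. By the time it first reaches $a'$, it has decreased by more than $\eta a/2$. Since it is $1$-Lipschitz, its derivative is at most $-\eta/4$ on a set of earlier times of measure at least $\eta a/4$. By Fubini's theorem, for almost every $c$ the function $\delta$ is differentiable at $c-uv$ for almost every $u$. So for almost every $c$ with $v\in H_F(c)$, the set of $u\in[0,a]$ with $c-uv\in A_v$ has measure at least $\eta a/4$.

If $v$ accepts $c$ and $0\leq u\leq a$, then $|c-uv|\leq|c|$, so the Gaussian density at $c$ is at most that at $c-uv$. It follows that
$$\PP(v\in H_F(c))\leq\frac4{\eta a}\int_0^a\PP(v\text{ accepts }c,\ c-uv\in A_v)\,du\leq\frac4\eta\,\mu(A_v).$$
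Summing over $v$ and using \eqref{eq:overlap} gives the result.
\end{proof}

\section{The colouring}\label{sec:colouring}

We now turn to Theorem \ref{thm:colouring}. Put
$$\ell=\Big\lfloor\frac{\log n}{3\log(1/p)}\Big\rfloor,\quad U=\lceil p^{-\ell}\rceil,\quad B=\Big\lceil\frac{a^3s}{|T|}\Big\rceil,\quad q=\big\lceil n^{(1/3+3\eta)/s}\big\rceil,\quad k=\Big\lceil\frac{2s}{\eta}\Big\rceil,$$
and let $\Gamma=\ZZ_q^5$, which has the required size. Note that $B=s^{1-o(1)}$. As $n$ is large in terms of $s$, every positive constant depending only on $s$ and $\eta$ is $n^{o(1)}$. In particular,
$$p^\ell=n^{-1/3+o(1)},\qquad U=n^{1/3+o(1)},\qquad a^2\ell\leq\log n\leq 2a^2\ell.$$
Since $a\to\infty$, we also have $K^\ell=n^{o(1)}$ for every positive $K$ depending only on $\eta$.

Let $\Omega=[\ell]\times T\times[B]$, so that $a^3s\ell\leq|\Omega|\leq 2a^3s\ell$. We call $(i,\tau,\beta)\in\Omega$ a \emph{token} with \emph{position} $i$ and \emph{type} $\tau$. We make the following random choices, all independently.

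\begin{itemize}
\item Each $z\in Z$ gets a set $\Omega_z\subset\Omega$, containing each token with probability $1/s$.
\item Each $y\in Y$ gets uniformly random vectors $v_1(y),\dots,v_\ell(y)\in V$. We let $\Omega_y$ be the set of tokens $(i,\tau,\beta)$ such that $v_i(y)$ sees $\tau$.
\item Each $x\in X$ gets a set $\Omega_x\subset\Omega$, containing each token with probability $\rho$. It gets a list of $U$ \emph{centres}, each a sequence $c=(c_1,\dots,c_\ell)$ of independent points with law $\mu$. It also gets three uniformly random functions
$$f_x:2^\Omega\to\ZZ_q^2,\qquad g_x:\Omega\to\ZZ_q,\qquad h_x:Z\to\ZZ_q^2.$$
\item Each pair $(x,y)\in X\times Y$ gets a uniformly random shift $\theta(x,y)\in\Gamma$.
\end{itemize}

Say that $y$ accepts a centre $c$ if $v_i(y)$ accepts $c_i$ for all $i$. Let $c(x,y)$ be the first centre of $x$ accepted by $y$, if there is one. (Assigning a point to the first random filter that it passes is a standard idea in locality-sensitive hashing; see \cite{AINR,BDGL}.) For a centre $c$ and $R>0$, let
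$$N_R(c)=\{(i,\tau,\beta)\in\Omega:|\tau-c_i|\leq R\}.$$
If $y$ accepts $c$, then $N_a(c)\subset\Omega_y$.

Let $m=\lfloor 40a^{-5}\ell\rfloor$. We colour the triple $(x,y,z)$ if $c=c(x,y)$ exists and both $\Omega_x\cap\Omega_z$ and $\Omega_y\cap\Omega_z$ have size at most $m$. Its colour is
\begin{equation}\label{eq:colour}
\chi(x,y,z)=\theta(x,y)+\Bigg(f_x\big(N_a(c)\cap\Omega_x\cap\Omega_z\big),\ \sum_{\omega\in N_b(c)\cap\Omega_x\cap\Omega_y\cap\Omega_z}g_x(\omega),\ \ h_x(z)\Bigg).
\end{equation}

The following two lemmas are proved in Subsections \ref{sub:XY} and \ref{sub:Z}.

\begin{lemma}\label{lem:XY}
With probability at least $1-2n^{-s}$, there is no $s$-set $S$ in $X$ or in $Y$ for which $L(S)$ has a matching of size $k$.
\end{lemma}

\begin{lemma}\label{lem:Z}
With probability at least $1-(2^s+2)n^{-s}$, there is no $s$-set $S\subset Z$ for which $L(S)$ has a matching of size $2k$.
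\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:colouring}]
Fix a triple $(x,y,z)$. The centre $c(x,y)$ fails to exist with probability $(1-p^\ell)^U\leq 1/e$. Using Lemma \ref{lem:types}(i) for $\Omega_y$, each of $\Omega_x\cap\Omega_z$ and $\Omega_y\cap\Omega_z$ has expected size at most $\rho|\Omega|/s\leq 4a^{-5}\ell$. So each is larger than $m$ with probability at most $1/10$. Hence the triple is coloured with probability more than $2/5$, and with probability at least $1/4$ there are at least $n^3/5$ coloured triples. As $2k\leq 5s/\eta$, the theorem follows from Lemmas \ref{lem:XY} and \ref{lem:Z}.
\end{proof}

\subsection{Sets in $X$ and in $Y$}\label{sub:XY}

Here we only use the first three of the five coordinates of the colour.

\begin{proof}[Proof of Lemma \ref{lem:XY}]
Since $\log s=a^5$, the number of subsets of $\Omega$ of size at most $m$ is at most
$$(e|\Omega|/m)^m\leq(a^8s)^m\leq s^{2m}\leq e^{80\ell}=n^{o(1)}.$$
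Condition on all choices except the shifts. Fix $S=\{x_1,\dots,x_s\}\subset X$ and $y\in Y$. As $N_a(c(x_j,y))\subset\Omega_y$, the first three coordinates of $\chi(x_j,y,z)-\theta(x_j,y)$ depend on $z$ only through $\Omega_y\cap\Omega_z$. For coloured triples there are $n^{o(1)}$ possibilities for this set. For each of them, the shifts make the first three coordinates agree for all $j$ with probability $q^{-3(s-1)}$. Therefore $y$ is non-isolated in $L(S)$ with probability at most
$$n^{o(1)}q^{-3(s-1)}\leq n^{-1-\eta}.$$
These events are independent for different $y$. So the probability that $k$ of them occur is at most $n^{-\eta k}\leq n^{-2s}$.

For $S\subset Y$ we argue in the same way with a fixed $x\in X$, because the first three coordinates also depend on $z$ only through $\Omega_x\cap\Omega_z$. A union bound over $S$ finishes the proof.
\end{proof}

\subsection{Sets in $Z$}\label{sub:Z}

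We begin with an outline, ignoring $\eta$. Making one coordinate of the colour agree on $s$ unrelated inputs has probability about $n^{-1/3}$. For $S\subset Z$, the function $h_x$ thus leaves about $n^{1/3}$ candidates for $x$, and we have to gain one more factor of $n^{1/3}$. There are three cases.

If the token sets of the members of $S$ are mostly different on $N_a(c)$, then $f_x$ gains $n^{2/3}$, while the choice of $c$ loses $n^{1/3}$. If many of them agree even on $N_b(c)$, then Lemma \ref{lem:types} shows that $x$ has such a centre with probability about $n^{-1/3}$. In the remaining case the choice of $c$ loses almost nothing, and $f_x$ and $g_x$ together gain $n^{1/3}$. We cannot afford a union bound over $y$ here. Lemma \ref{lem:hide} avoids it by showing that almost all $y$ impose the same equations on $g_x$.

We first show that every large part of $S$ contains tokens of many types. Given distinct $z_1,\dots,z_s\in Z$, call a token \emph{fresh for $j$} if it lies in $\Omega_{z_j}$ but in none of $\Omega_{z_1},\dots,\Omega_{z_{j-1}}$. For $J\subset[s]$, call it \emph{$J$-fresh} if it is fresh for some $j\in J$. A position $i$ is \emph{$J$-rich} if, for at least half of the types $\tau\in T$, there are at least $\eta B/6$ tokens with position $i$ and type $\tau$ that are $J$-fresh.

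\begin{lemma}\label{lem:rich}
With probability at least $1-2^sn^{-s}$, the following holds. For all distinct $z_1,\dots,z_s\in Z$ and all $J\subset[s]$ with $|J|\geq\eta s$, at least $(1-\eta)\ell$ positions are $J$-rich.
\end{lemma}

\begin{proof}
Fix $z_1,\dots,z_s$ and $J$. The tokens are $J$-fresh independently, each with probability at least $(|J|/s)(1-1/s)^{s-1}\geq\eta/3$. By Chernoff's bound, a given pair $(i,\tau)$ has fewer than $\eta B/6$ such tokens with probability at most $e^{-\eta B/24}$. If the conclusion fails, then this happens for at least $\eta\ell|T|/2$ pairs. The probability of that is at most
$$2^{\ell|T|}e^{-\eta^2B\ell|T|/48}\leq e^{-\eta^2|\Omega|/50}\leq e^{-\eta^2a^3s\ell/50}\leq n^{-2s}.$$
Now take a union bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Condition on sets $\Omega_z$ satisfying Lemma \ref{lem:rich}, and fix $S=\{z_1,\dots,z_s\}\subset Z$. It suffices to show that $L(S)$ has a matching of size $2k$ with probability at most $2n^{-2s}$.

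We need some notation, which depends on a vertex $x\in X$. For $J\subset[s]$, let $E_i(J)$ be the set of types of the $J$-fresh tokens in $\Omega_x$ with position $i$. For a partition $\cP$ of $[s]$, write $j^-$ for the least element of the block containing $j$, and put
$$J(\cP)=\{j:j^-<j\},\qquad D(\cP)=\Omega_x\cap\bigcup_{j\in J(\cP)}\big(\Omega_{z_j}\triangle\,\Omega_{z_{j^-}}\big).$$
So $\cP$ has $s-|J(\cP)|$ blocks. Let $F_i(\cP)$ be the set of types of the tokens in $D(\cP)$ with position $i$. Every $J(\cP)$-fresh token in $\Omega_x$ belongs to $D(\cP)$. In particular,
\begin{equation}\label{eq:EF}
E_i(J(\cP))\subset F_i(\cP).
\end{equation}
Once $J$ or $\cP$ is given, all these sets are determined by $\Omega_x$.

For a centre $c$ of $x$, let $\cP_c$ be the partition of $[s]$ according to the value of $N_a(c)\cap\Omega_x\cap\Omega_{z_j}$. Then $D(\cP_c)$ is disjoint from $N_a(c)$, that is,
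\begin{equation}\label{eq:clean}
\dist(c_i,F_i(\cP_c))>a\quad\text{for all }i.
\end{equation}
A \emph{profile} of $x$ is a pair $(c,w)$, where $c$ is a centre of $x$ and $w=(w_1,\dots,w_\ell)$ satisfies $w_i\in\{*\}\cup H_{F_i(\cP_c)}(c_i)$ for all $i$. Given a profile, define
\begin{align*}
D(c,w)&=\{(i,\tau,\beta)\in D(\cP_c)\cap N_b(c):\ w_i=*\text{ or }w_i\text{ sees }\tau\},\\
J_0(c,w)&=\{j\in J(\cP_c):\text{ no token in }D(c,w)\text{ is fresh for }j\}.
\end{align*}
We will consider the following two conditions, where $j^-$ refers to $\cP_c$:
\begin{gather}
f_x\big(N_a(c)\cap\Omega_x\cap\Omega_{z_j}\big)\text{ is the same for all }j\in[s],\label{eq:f}\\
\sum_{\omega\in D(c,w)\cap\Omega_{z_j}}g_x(\omega)=\sum_{\omega\in D(c,w)\cap\Omega_{z_{j^-}}}g_x(\omega)\quad\text{for all }j\in J(\cP_c).\label{eq:g}
\end{gather}
Let $\cE$ be the event that $h_x$ is constant on $S$. It has probability $q^{-2(s-1)}$ and is independent of $\Omega_x$, the centres, $f_x$ and $g_x$. Call $x$ \emph{bad} if one of the following occurs.
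\begin{itemize}
\item[(B0)] For some $J$ with $|J|\geq\eta s$, more than $2\eta\ell$ positions $i$ have $|E_i(J)|<|T|/2$.
\item[(B1)] $\cE$ holds, and some centre $c$ with $|J(\cP_c)|<\eta s$ satisfies \eqref{eq:f}.
\item[(B2)] $\cE$ holds, and for some centre $c$ and some $J$ with $|J|\geq\eta s$, at least $(1-\eta)\ell$ positions $i$ have $\dist(c_i,E_i(J))>b$.
\item[(B3)] $\cE$ holds, and some profile $(c,w)$ with $|J(\cP_c)|\geq\eta s>|J_0(c,w)|$ satisfies \eqref{eq:f} and \eqref{eq:g}.
\end{itemize}
Call a pair $(x,y)$ \emph{exceptional} if, for some centre $c$ of $x$ and some partition $\cP$, at least $\eta\ell$ positions $i$ have $v_i(y)\in H_{F_i(\cP)}(c_i)$.

\medskip\noindent\emph{Claim 1.} If $xy$ is an edge of $L(S)$, then $x$ is bad or $(x,y)$ is exceptional.

\medskip\noindent\emph{Proof of Claim 1.} Let $c=c(x,y)$. By \eqref{eq:colour}, both $\cE$ and \eqref{eq:f} hold. Define a profile by setting $w_i=v_i(y)$ if $v_i(y)\in H_{F_i(\cP_c)}(c_i)$, and $w_i=*$ otherwise. Since $y$ accepts $c$ and \eqref{eq:clean} holds, $w_i=*$ means that $v_i(y)$ sees every point of $F_i(\cP_c)$ within distance $b$ of $c_i$. Therefore
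$$D(c,w)=D(\cP_c)\cap N_b(c)\cap\Omega_y.$$
For $j\in J(\cP_c)$, a token of $\Omega_x\setminus D(\cP_c)$ lies in both or neither of $\Omega_{z_j}$ and $\Omega_{z_{j^-}}$. Cancelling these tokens from the equal sums in \eqref{eq:colour} gives \eqref{eq:g}.

If $|J(\cP_c)|<\eta s$, then (B1) holds. If $|J(\cP_c)|\geq\eta s>|J_0(c,w)|$, then (B3) holds. So suppose that $J=J_0(c,w)$ has size at least $\eta s$. Every $J$-fresh token in $\Omega_x$ lies in $D(\cP_c)\setminus D(c,w)$. Hence $\dist(c_i,E_i(J))>b$ whenever $w_i=*$. Unless $(x,y)$ is exceptional, there are at least $(1-\eta)\ell$ such positions, and (B2) holds.

\medskip\noindent\emph{Claim 2.} A given pair is exceptional with probability at most $n^{-3}$.

\medskip\noindent\emph{Proof of Claim 2.} Condition on $\Omega_x$, and fix $\cP$ and the index of the centre. The events $v_i(y)\in H_{F_i(\cP)}(c_i)$ are independent for different $i$. By Lemma \ref{lem:hide}, each has probability at most $C/|V|\leq Ce^{-a^3}$. As $\log n\leq 2a^2\ell$, the required probability is at most $s^sU2^\ell(Ce^{-a^3})^{\eta\ell}\leq n^{-3}$.

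\medskip\noindent\emph{Claim 3.} A given $x$ is bad with probability at most $n^{-1-\eta}$.

\medskip\noindent\emph{Proof of Claim 3.} If $i$ is $J$-rich, then $|E_i(J)|<|T|/2$ has probability at most $|T|e^{-\rho\eta B/6}\leq e^{-a^3}$, independently for different $i$. By the conclusion of Lemma \ref{lem:rich}, (B0) has probability at most $2^s2^\ell e^{-\eta a^3\ell}\leq n^{-2}$. For the rest of the proof of the claim, condition on a set $\Omega_x$ for which (B0) fails. Recall that $q^s\geq n^{1/3+3\eta}$.

In (B1), condition \eqref{eq:f} asks $f_x$ to agree on more than $(1-\eta)s$ distinct inputs. So (B1) has probability at most
$$Uq^{-2((1-\eta)s-1)}q^{-2(s-1)}\leq n^{1/3+o(1)}q^{-(4-3\eta)s}\leq n^{-1-2\eta}.$$

In (B2), at least $(1-3\eta)\ell$ positions satisfy both $|E_i(J)|\geq|T|/2$ and $\dist(c_i,E_i(J))>b$. By Lemma \ref{lem:types}(ii), the probability of (B2) is at most
$$2^sU2^\ell p^{(2-2\eta)(1-3\eta)\ell}q^{-2(s-1)}\leq n^{-1/3+8\eta/3+o(1)}q^{-(2-\eta)s}\leq n^{-1-2\eta}.$$

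For (B3) we first count profiles. Fix a partition $\cP$ with $|J(\cP)|\geq\eta s$, and write $F_i=F_i(\cP)$. By \eqref{eq:clean} and Lemma \ref{lem:hide}, the expected number of profiles $(c,w)$ with $\cP_c=\cP$ is at most
$$U\prod_{i=1}^\ell\Big(\PP(\dist(c_i,F_i)>a)+\EE|H_{F_i}(c_i)|\Big)\leq U(1+C)^\ell\prod_{i=1}^\ell\PP(\dist(c_i,F_i)\geq a').$$
By \eqref{eq:EF}, at least $(1-2\eta)\ell$ of the sets $F_i$ have size at least $|T|/2$. We apply Lemma \ref{lem:types}(ii) and sum over $\cP$. The expected number of profiles with $|J(\cP_c)|\geq\eta s$ is then at most
$$s^sU(1+C)^\ell p^{(1-\eta)(1-2\eta)\ell}\leq n^{\eta+o(1)}.$$

Now condition also on the centres. This determines the profiles, while $f_x$, $g_x$ and $h_x$ remain independent and uniform. Fix a profile with $|J_0(c,w)|<\eta s$, and let $J=J(\cP_c)$. Condition \eqref{eq:f} has probability $q^{-2(s-|J|-1)}\leq q^{-(s-|J|-1)}$. For each $j\in J\setminus J_0(c,w)$, choose a token $\omega_j\in D(c,w)$ that is fresh for $j$. The variable $g_x(\omega_j)$ occurs exactly once in the equation of \eqref{eq:g} with index $j$, and it occurs in no equation with a smaller index. These equations therefore form a triangular system with unit diagonal, and \eqref{eq:g} has probability at most $q^{-(|J|-\eta s)}$. Altogether, (B3) has probability at most
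$$n^{\eta+o(1)}q^{-((1-\eta)s-1)}q^{-2(s-1)}\leq n^{\eta+o(1)}q^{-(3-2\eta)s}\leq n^{-1-2\eta}.$$
Adding the four bounds proves the claim.

\medskip
Whether $x$ is bad depends only on the choices made for $x$. So by Claim 3, there are $k$ bad vertices with probability at most $n^{-\eta k}\leq n^{-2s}$. Whether $(x,y)$ is exceptional depends only on the choices made for $x$ and for $y$, so disjoint pairs are exceptional independently. By Claim 2, there is a matching of $k$ exceptional pairs with probability at most $n^{2k}n^{-3k}\leq n^{-2s}$. If neither event occurs, then Claim 1 shows that every matching in $L(S)$ has at most $2k-2$ edges.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The main remaining problem is to find the smallest constant that can replace $5/3$ in Theorem \ref{thm:main}. By \eqref{eq:MY}, it is at least $1$. We have not been able to prove a matching upper bound.

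\item Retuning the parameters in our proof does not improve the constant. Suppose that $U=n^u$ and that the ranges of $f_x,g_x,h_x$ have sizes $n^{\alpha/s},n^{\beta/s},n^{\gamma/s}$. Ignoring $\eta$, Lemma \ref{lem:XY} uses $\alpha+\beta\geq 1$. The estimates for (B1), (B2) and (B3) use $\alpha+\gamma\geq 1+u$, $u+\gamma\geq 1$ and $\beta+\gamma\geq 1$. Adding twice the first inequality to the other three gives $\alpha+\beta+\gamma\geq 5/3$.

\item The proof needs $s$ to be very large, and $t$ to be a large multiple of $s$. It says nothing about small $s$ or about the diagonal case $t=s$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AINR} A. Andoni, P. Indyk, H. L. Nguyen and I. Razenshteyn, Beyond locality-sensitive hashing, \emph{Proceedings of SODA 2014}, 1018--1028.

\bibitem{BDGL} A. Becker, L. Ducas, N. Gama and T. Laarhoven, New directions in nearest neighbor searching with applications to lattice sieving, \emph{Proceedings of SODA 2016}, 10--24.

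\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{BGJS} D. Brada\v{c}, L. Gishboliner, O. Janzer and B. Sudakov, Asymptotics of the hypergraph bipartite Tur\'an problem, \emph{Combinatorica} 43 (2023); arXiv:2203.05497.

\bibitem{EJM} B. Ergemlidze, T. Jiang and A. Methuku, New bounds for a hypergraph bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 176 (2020), 105299.

\bibitem{Fur} Z. F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, \emph{Combinatorica} 4 (1984), 161--168.

\bibitem{MY} J. Ma and T. Yang, A hypergraph bipartite Tur\'an problem with odd uniformity, arXiv:2403.04318.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, A hypergraph extension of the bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 106 (2004), 237--253.

\bibitem{ST} V. N. Sudakov and B. S. Tsirel'son, Extremal properties of half-spaces for spherically invariant measures, \emph{J. Soviet Math.} 9 (1978), 9--18.

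\bibitem{XZG} Z. Xu, T. Zhang and G. Ge, Some extremal results on hypergraph Tur\'an problems, arXiv:1905.01685.

\end{thebibliography}

\end{document}
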